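\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ca}{2^{\mathbb{N}}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\NIN}{\textup{\textsf{NIN}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\Sus}{\textup{\textsf{S}}^{2}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\tg}{tag}

\begin{document}
\title{On the computational weakness of Pincherle realisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Heine--Borel theorem for uncountable coverings of Cantor space can be witnessed in
several ways. A special fan functional returns the centres of a finite sub-covering, while
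a Pincherle realiser only returns a bound on its size. The former computes the latter, and
Normann and Sanders conjectured that the converse fails in Kleene's S1-S9 computability.
We prove a strong form of this conjecture: there is a Pincherle realiser which, even with
Kleene's quantifier $\exists^{2}$, cannot find two points on which a given map from Cantor
space to $\N$ takes the same value. Hence it computes no special fan functional and no
realiser for the Vitali covering theorem. Here $\exists^{2}$ cannot be replaced by the
Suslin functional. We also show that every Pincherle realiser computes the neighbourhoods
in some finite sub-covering, so the difficulty lies exactly in finding their centres.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and overview}\label{intro}
First of all, the compactness of Cantor space poses a basic computational problem. Given
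$G:\Ca\to\N$ and $h\in\Ca$, let $h_{G}$ be the initial segment of $h$ of length $G(h)$.
Finitely many of the cylinders $[h_{G}]$ cover $\Ca$. With only $G$ as input, one may ask
for any of the following.
\begin{itemize}
\item Finitely many points $h$ whose cylinders $[h_{G}]$ cover $\Ca$. A functional
providing these is a \emph{special fan functional} \cite{NSunc}.
\item Only the strings $h_{G}$ for such a list of points. This is a \emph{weak realiser}
\cite[\S6]{Nor}.
\item Only a bound on the lengths of these strings. This is a \emph{Pincherle realiser}
\cite{NSpin}, since the bound witnesses Pincherle's theorem that locally bounded functions
on $\Ca$ are bounded.
\end{itemize}
Each kind of functional computes one of the next kind. In this paper, we determine which
of these reductions can be reversed.

\smallskip

Secondly, earlier work shows that the three kinds are close. None of them is computable in
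a functional of type two \cite[Theorem 3.1]{NSpin}. Normann shows that every Pincherle
realiser, combined with the Suslin functional $\Sus$, computes non-monotone induction
\cite[Lemma 6.9]{Nor}, and hence the special fan functional obtained from Borel's proof of
the Heine--Borel theorem \cite{Bor}. He also shows that the naturally defined realisers
already have the power of non-monotone induction \cite[\S6]{Nor}. Nonetheless, Normann and
Sanders conjecture in \cite[\S3]{NSpin} that \emph{some Pincherle realiser computes no
special fan functional}.

\smallskip

Thirdly, our main result is the following.

\begin{thm}\label{main}
There are a Pincherle realiser $M$ and a functional $G:\N^{\N}\to\N$ such that $G$ is
injective on the set of reals computable in $M$, $G$, and $\exists^{2}$.
\end{thm}

This proves the conjecture, also in the presence of $\exists^{2}$ and for much weaker
targets. The realisers in the next statement are defined in Section \ref{defs}.

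\begin{cor}\label{maincor}
There is a Pincherle realiser $M$ such that $M+\exists^{2}$ computes no special fan
functional, no Vitali realiser, and no $\NIN$-realiser.
\end{cor}

By Normann's lemma, the corollary is false for $\Sus$ in place of $\exists^{2}$. We also
show that every Pincherle realiser computes a weak realiser (Theorem \ref{weak}).
Figure~\ref{fig} summarises the situation.

\begin{figure}[h]
\begin{tikzcd}[column sep=large]
\text{special fan functional}\arrow[r]\arrow[d] & \text{weak realiser}\arrow[d,leftrightarrow]\\
\text{Vitali realiser}\arrow[d] & \text{Pincherle realiser}\arrow[dl,"/" marking]\\
\NIN\text{-realiser} &
\end{tikzcd}
\caption{An arrow means that every functional of the first kind computes one of the second
kind, given $\exists^{2}$.}\label{fig}
\end{figure}

Fourth, we describe the method and its sources. For a type two functional in place of $M$,
one obtains $G$ by sending each computable real to one of its indices \cite{NSpin,NSR}.
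For $M$ there are two new obstacles. Each value of $M$ must be justified by a finite
covering, whose centres have to stay hidden from the computation. Moreover, $M$ is
\emph{extensional}, so hidden coverings that were chosen independently must not assign
different values to the same functional.

We overcome these obstacles by combining two arguments from the study of open sets by
Normann and Sanders \cite{NSopen}. In \cite[\S3.2]{NSopen}, $\Sigma^{1}_{1}$-separation
turns a closed set, given only by its characteristic function, into an explicit code. This
is a special case of Louveau's theorem \cite{Lou}. In \cite[\S3.5.2]{NSopen}, an induction
on computations shows that a functional which only looks at large sets cannot detect a
hidden point. We run the second argument for Baire category, and we apply the first at
every step of the induction. The outcome is an \emph{amalgamation theorem} (Section
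\ref{amal}), which says that independently chosen pieces of $M$ can only share functionals
that have explicit codes in their common part. We also use Gandy--Harrington forcing
\cite{HKL}, and the idea of omitting non-hyperarithmetical reals from a $\Sigma^{1}_{1}$
class of models is due to Gandy, Kreisel, and Tait \cite{GKT}.

\subsection{Preliminaries and definitions}
We list the facts we need from computability theory (Section \ref{kleene}), relativise the
class $\Sigma^{1}_{1}$ (Section \ref{grounds}), and define our realisers (Section
\ref{defs}).

\subsubsection{Kleene's computability theory}\label{kleene}
We work in $\ZFC$, and `computable' refers to the schemes S1-S9 \cite{Kle,LN}. A
\emph{real} is an element of $\N^{\N}$ and a \emph{point} is an element of $\Ca$. The
functional $\exists^{2}$ decides whether a real has a zero, and $\Sus$ decides whether a
tree on $\N$ has an infinite branch. The \emph{$1$-section} of a list of objects is the
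countable set of reals computable in them. We use the following standard facts
\cite{KM,LN,MosI,MosD}.
\begin{itemize}
\item[(F1)] \emph{Boundedness.} A positive arithmetical induction on $\N$ with a real
parameter defines a $\Pi^{1}_{1}$ relation. If a given number enters the induction for all
parameters in a $\Sigma^{1}_{1}(q)$ set, then the stages at which it does so are bounded by
an ordinal recursive in $q$. This applies to computations from $\exists^{2}$, reals, and a
type two functional that vanishes outside an enumerated countable set.
\item[(F2)] \emph{Separation.} Let $A_{n,m}$ be uniformly $\Sigma^{1}_{1}(q)$ sets of reals
that are pairwise disjoint for each fixed $n$. There is a total map $\Psi$ on the reals,
computable in $\exists^{2}$ and $q$, with $\Psi(z)(n)=m$ for $z\in A_{n,m}$.
\item[(F3)] \emph{Clocks.} Let $F$ be of type two and let $\rho$ be a well-ordering of
$\N$. Uniformly in $F,\exists^{2},\rho,z$, one can decide whether a computation from
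$F,\exists^{2},z$ converges with rank below the order type of $\rho$.
\item[(F4)] \emph{Gandy's theorems.} The relations on $\N$ semi-computable in a type two
functional, $\exists^{2}$, and a real form a Spector class. In particular, stage comparison
and selection hold, and a relation defined by a $\Pi^{1}_{1}$ formula in which
semi-computable relations occur positively is semi-computable.
\end{itemize}

\subsubsection{Grounds and $\Sigma$-sets}\label{grounds}
A \emph{ground} is a pair $(P,p)$, where $P$ is of type two and $p$ is a real. When the
ground is clear, $D$ is the $1$-section of $P,\exists^{2},p$, and
\[
\Delta=\{\langle e,n,m\rangle:\{e\}(P,\exists^{2},p,n)=m\}.
\]
A \emph{$\Sigma$-set} is a set of reals, or of tuples of reals, defined by a
$\Sigma^{1}_{1}$ formula in which $\Delta$ may occur, but only negatively. The
$\Sigma$-sets are closed under finite unions and intersections, number quantifiers, and
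existential real quantifiers. A real in $D$ with index $e$ is the only $x$ satisfying
$(\forall n,m)(\langle e,n,m\rangle\notin\Delta\vee x(n)=m)$, and the set of such indices
is semi-computable. Hence we may use parameters from $D$, and we may quantify universally
over $x\in D$ while referring to $P(x)$.

The following is the first reflection theorem \cite[35.10]{Kec} for our setting.

\begin{lemma}\label{refl}
If $\varphi(\Delta)$ is a true $\Pi^{1}_{1}$ sentence in which $\Delta$ occurs only
positively, then $\varphi(\Delta_{0})$ holds for some $\Delta_{0}\subseteq\Delta$ in $D$.
In particular, if two $\Sigma$-sets are disjoint, then they are included in disjoint
$\Sigma^{1}_{1}(q)$ sets for some $q\in D$.
\end{lemma}
\begin{proof}
Let $\Delta^{k}$ be the set of elements that enter $\Delta$ before $k$ does, so that
$\Delta^{k}=\Delta$ for $k\notin\Delta$. By stage comparison, `$j\in\Delta^{k}$' is
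semi-computable and $\Delta^{k}\in D$ for $k\in\Delta$. If $\varphi(\Delta^{k})$ failed for
all $k\in\Delta$, then $\{k:\varphi(\Delta^{k})\}$ would be the complement of $\Delta$.
This set is semi-computable by (F4), which is impossible. For the last claim, note that
shrinking $\Delta$ enlarges every $\Sigma$-set.
\end{proof}

\subsubsection{Some definitions}\label{defs}
Let $E$ be a set of reals and let $F$ be defined on the points in $E$. We say that $n$
\emph{bounds $F$ on $E$} if the cylinders $[h_{F}]$ with $h\in E\cap\Ca$ and $F(h)\leq n$
cover $\Ca$. We omit `on $E$' when $E$ contains all points. Every $F:\Ca\to\N$ has a bound,
by compactness.

\begin{defi}
The following functionals take an arbitrary $G:\Ca\to\N$ as input.
\begin{itemize}
\item A \emph{special fan functional} outputs finitely many points $h$ whose cylinders
$[h_{G}]$ cover $\Ca$.
\item A \emph{weak realiser} outputs finitely many strings of the form $h_{G}$ whose
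cylinders cover $\Ca$.
\item A \emph{Pincherle realiser} outputs a number that bounds $G$.
\item A \emph{Vitali realiser} \cite{NSvit}, given also $k\in\N$, outputs finitely many
points $h$ whose cylinders $[h_{G}]$ cover a set of measure at least $1-2^{-k}$.
\item A \emph{$\NIN$-realiser} \cite{NSR} outputs points $h\neq h'$ with $G(h)=G(h')$.
\end{itemize}
\end{defi}

In \cite{NSpin}, a Pincherle realiser must output an upper bound for every $F$ such that
$F(g)\leq G(h)$ whenever $g\in[h_{G}]$. This agrees with our definition, because the
largest such $F$ is $F(g)=\min\{G(h):g\in[h_{G}]\}$.

\section{Realisers, oracles, and worlds}\label{worlds}
\subsection{Introduction}
In Section \ref{two}, we show how much extensionality can reveal, and we define a Pincherle
realiser that only looks at large sets. In Section \ref{orac}, we replace Pincherle
realisers by type two oracles, which act on codes for functionals.

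\subsection{Two observations on Pincherle realisers}\label{two}
First of all, comparing the values of a realiser on two inputs can show that the inputs
differ. The next proof uses this in the same way as the treatment of Lebesgue numbers in
\cite[\S2.2]{NSopen}.

\begin{thm}\label{weak}
Every Pincherle realiser computes a weak realiser.
\end{thm}
\begin{proof}
Let $M$ be a Pincherle realiser, put $N=M(G)$, and fix a binary string $s$ of length $N$.
For $j\leq N+1$, put $G_{j}(h)=N+1$ if $h_{G}$ is an initial segment of $s$ of length
less than $j$, and put $G_{j}(h)=G(h)$ otherwise. Then $G_{0}=G$, while $N$ does not bound
$G_{N+1}$. Hence $M(G_{N+1})>M(G_{0})$, and we can find $j$ with
$M(G_{j})\neq M(G_{j+1})$. It follows that $G_{j}\neq G_{j+1}$, so the initial segment of
$s$ of length $j$ is of the form $h_{G}$. Output one such string for each $s$.
\end{proof}

Secondly, we define a category version of Borel's transfinite construction. For a non-empty
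closed $K\subseteq\Ca$, let $r_{K}:\Ca\to K$ be the retraction that copies each digit of
its input unless this would leave the tree of $K$. A string $s$ is \emph{typical for $F$ in
$K$} if the set $\{u\in\Ca:(r_{K}(u))_{F}=s\}$ is non-meagre. By the Baire category
theorem some string is typical, and the cylinder of a typical string meets $K$.

\begin{defi}\label{blind}
Given $F:\Ca\to\N$, let $K_{0}=\Ca$. Obtain $K_{\xi+1}$ from $K_{\xi}$ by removing the
cylinders of all strings typical for $F$ in $K_{\xi}$, and take intersections at limits. We
reach the empty set at a countable stage. Let $B(F)$ be the least $n$ such that the removed
cylinders of length at most $n$ cover $\Ca$.
\end{defi}

Every typical string is of the form $h_{F}$, so $B$ is a Pincherle realiser.

\subsection{Oracles and worlds}\label{orac}
Fix a recursive limit ordinal $\alpha$, and identify $\N$ with $\alpha$ via a recursive
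well-ordering. The \emph{tag} of a real $x$, written $\tg(x)$, is the ordinal denoted by
$x(0)$. An \emph{oracle} is a partial map $O$ from the reals to $\N$. For
$\delta\leq\alpha$, the total functional $O_{\delta}$ agrees with $O$ on the reals in its
domain of tag below $\delta$, and is zero elsewhere.

\begin{defi}
A \emph{program} is a pair $\pi=(e,q)$ such that $\{e\}(F,\exists^{2},q,z,n)$ converges for
all $F$ of type two, all reals $z$, and all $n$. We write
\[
\pi^{O}_{\delta}(z)=\lambda n.\{e\}(O_{\delta},\exists^{2},q,z,n).
\]
A \emph{code} is a real $c=\langle\delta,1,e,q\rangle$, of tag $\delta$, such that
$\pi=(e,q)$ is a program. It denotes the functional $F^{O}_{c}(h)=\pi^{O}_{\delta}(h)(0)$
on $\Ca$.
\end{defi}

Being a program is a $\Pi^{1}_{1}$ property, since only countably many values of $F$ matter
in a computation. A code can be rewritten recursively as a code of any larger tag denoting
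the same functional. Reals of the form $\langle 0,0,z\rangle$ are not codes, and they will
carry the values of $G$.

\begin{defi}
Let $\gamma\leq\alpha$. A \emph{$\gamma$-world} $X$ consists of a non-empty countable set
$E$ of reals and an oracle $O^{X}$, defined on the members of $E$ of tag below $\gamma$,
such that the following hold.
\begin{itemize}
\item[(W1)] $E$ contains every real computable in $O^{X}_{\gamma}$, $\exists^{2}$, and
finitely many members of $E$.
\item[(W2)] If $c\in E$ is a code of tag below $\gamma$, then $O^{X}(c)$ bounds $F_{c}$ on
$E$.
\item[(W3)] If two such codes denote functionals that agree on $E$, then $O^{X}$ gives them
the same value.
\end{itemize}
A total oracle is \emph{correct} if (W2) and (W3) hold with $E=\N^{\N}$ and
$\gamma=\alpha$.
\end{defi}

We write $x\in X$ for $x\in E$, and $\pi^{X}_{\delta}$ for $\pi^{O^{X}}_{\delta}$. For a
code $c\in X$ of tag at most $\gamma$, we write $F^{X}_{c}$ for the functional it denotes,
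\emph{restricted to the points of $X$}. A world or an oracle \emph{extends} $X$ if it
contains its reals and its values. By (W1), extending $X$ does not change any computation
from $O^{X}_{\gamma}$, $\exists^{2}$, and members of $X$. For $\delta\leq\gamma$, the
\emph{$\delta$-reduct} of $X$ is obtained by forgetting the values of tag at least
$\delta$. The union of an increasing sequence of $\gamma$-worlds is a $\gamma$-world.

We identify worlds with reals that enumerate them. The set of $\gamma$-worlds is then
$\Sigma^{1}_{1}$. Indeed, the hypotheses in (W1)--(W3), that a function is total or that a
real is a code, are $\Pi^{1}_{1}$. The conclusions are $\Sigma^{1}_{1}$, since a convergent
computation has value $m$ if and only if it has no other value.

\begin{lemma}\label{ext}
Let $E$ be a countable set of reals and $Q$ an oracle with domain included in $E$. Suppose
that for codes $c$ in the domain of $Q$ and points $h\in E$, all queries of tag below
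$\tg(c)$ made in computing $F^{Q}_{c}(h)$ lie in the domain of $Q$. If these codes satisfy
\textup{(W2)} and \textup{(W3)}, then $Q$ extends to a correct oracle.
\end{lemma}
\begin{proof}
Put $M(F)=Q(c)$ if $F$ agrees on $E$ with $F^{Q}_{c}$ for a code $c$ in the domain of $Q$,
and put $M(F)=B(F)$ otherwise. For non-codes $x$, let $O(x)$ be $Q(x)$ if this is defined
and $0$ otherwise. For codes $c$, put $O(c)=M(F^{O}_{c})$, by recursion on the tag. Then $O$
is correct, and it extends $Q$ by induction on the tag.
\end{proof}

In particular, every world extends to a correct oracle. Conversely, if $O$ is correct, then
every countable set of reals is included in a $\gamma$-world that $O$ extends. To see this,
close the set under (W1) and under witnesses for (W2) and (W3).

\section{An amalgamation theorem}\label{amal}
\subsection{Introduction}
A $\gamma$-world $X$ is \emph{over the ground} $(P,p)$ if it includes $D$ and $O^{X}$ agrees
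with $P$ on the members of $D$ of tag below $\gamma$. These worlds form a $\Sigma$-set. This
section is devoted to the following result.

\begin{thm}[Amalgamation theorem]\label{AT}
Fix a ground and let $\gamma\leq\beta\leq\alpha$. Let $W$ be a $\beta$-world whose
$\gamma$-reduct is over the ground, and let $S$ be a non-empty $\Sigma$-set of
$\gamma$-worlds over the ground. Then there are a $\gamma$-world $Z$ extending a member of
$S$, and a correct oracle $O$ extending both $W$ and $Z$, with the following property.
\begin{itemize}
\item[(L)] Suppose $x\in W$ and $c\in Z$ are codes with $F^{O}_{x}=F^{O}_{c}$, where
$\tg(c)\leq\gamma$ and at least one of the two tags is below $\gamma$. Then there is a code
$\Phi\in D$ of tag below $\gamma$ such that $\Phi$ and $c$ denote the same functional in
every correct oracle extending $Z$.
\end{itemize}
\end{thm}

Clause (L) is of the same kind as Louveau's theorem: a description that uses an arbitrary
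parameter from $W$ can be replaced by one from $D$.

The proof is by induction on $\gamma$, for all grounds simultaneously. For the rest of this
section, we fix $\gamma$ and the ground, and we assume the theorem for all smaller values.
`World' now means `$\gamma$-world over the ground', unless another level is specified. We
proceed as follows.
\begin{itemize}
\item We introduce generic worlds (Section \ref{gen}).
\item We show that whatever is determined by a part of a generic world is computed from
that part (Section \ref{supp}).
\item We draw the consequences of the induction hypothesis (Section \ref{IH}).
\item We define the oracle $O$ and show that it cannot see hidden parts of $Z$ (Section
\ref{loc}). We then finish the proof (Section \ref{finish}).
\end{itemize}

\subsection{Generic worlds}\label{gen}
A \emph{chain} is a finite or infinite sequence of worlds, each extending the previous one.
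A \emph{position} $(k,i)$ specifies the $i$-th real of the $k$-th world of a chain. A
\emph{condition} is a non-empty $\Sigma$-set of chains of one fixed finite length. One
condition is stronger than another if each of its members has an initial segment in the
other. An infinite chain \emph{meets} a condition if it has an initial segment in it.

A \emph{model} is a countable transitive model of a sufficiently large finite fragment of
$\ZFC$ that contains $\Delta$ and a real coding the inclusion relation between
$\Sigma$-sets. An infinite chain $\vec Z=(X_{0},X_{1},\dots)$ is \emph{generic} over a model
$\MM$ if the conditions it meets form an $\MM$-generic filter. We write $Z$ for the union of
$\vec Z$, and we call $Z$ a generic world.

\begin{lemma}\label{GH}
Fix a model.
\begin{itemize}
\item[(a)] Every generic filter is the set of conditions met by a unique chain. Hence every
condition is met by a generic chain.
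\item[(b)] Let $\vec Z$ be generic, and let $Q$ be a $\Sigma$-set of pairs consisting of a
chain of length $k$ and a world. Then either $(\vec Z\res k,X_{l})\in Q$ for some
$l\geq k$, or $\vec Z$ meets a condition $S$ of length at least $k$ such that
$(\vec Y\res k,Y)\notin Q$ for all $\vec Y\in S$ and all worlds $Y$ extending the worlds in
$\vec Y$.
\item[(c)] Let $R$ be a non-empty $\Sigma$-set of pairs of chains of fixed finite lengths.
Some pair in $R$ extends to a pair of generic chains. The first of these can be any generic
chain that meets the projection of $R$.
\item[(d)] Let $R$ be a non-empty $\Sigma$-set of triples $(\vec Y_{0},\vec Y_{1},Y)$, where
the world $Y$ extends all worlds in the finite chains $\vec Y_{0},\vec Y_{1}$. For some
triple in $R$, there is a chain $\vec Z$ starting with $Y$ such that $\vec Y_{0}$ followed
by $\vec Z$, and $\vec Y_{1}$ followed by $\vec Z$, are both generic.
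\end{itemize}
\end{lemma}
\begin{proof}
Item (a) is proved as for Gandy--Harrington forcing. By Skolemising, a $\Sigma$-set is the
projection of the set of branches through a tree whose complement is enumerable from
$\Delta$. Fixing a finite part of the branch again gives a $\Sigma$-set, so a generic filter
builds a branch for each of its conditions. Conditions met by the same chain are compatible,
so the chain meets no others.

For (b), any long enough condition either is as in the second alternative, or can be
strengthened by appending a world $Y$ that gives a pair in $Q$.

For (c), force in the same way with $\Sigma$-sets of pairs of finite chains, below $R$. The
image of such a set in one coordinate is a condition, and every strengthening of the image
is the image of a strengthening. Thus taking images is a projection of forcing notions, so
generic filters project and lift. For (d), argue likewise, with a finite chain in place of
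$Y$.
\end{proof}

By (b), a $\Pi^{1}_{1}$ statement that is true of an initial segment of a generic chain
holds for all members of some condition that the chain meets. An example is the statement
that a given position holds a code.

\subsection{Supports and interpolation}\label{supp}
A \emph{support} is a sequence $\sigma=((h_{1},\delta_{1}),\dots,(h_{n},\delta_{n}))$ of
points and ordinals with $\gamma>\delta_{1}>\dots>\delta_{n}$. Its \emph{level}
$\ell(\sigma)$ is $\delta_{n}$, or $\gamma$ if $n=0$. For $\delta<\ell(\sigma)$, we write
$\sigma(h,\delta)$ for $\sigma$ followed by $(h,\delta)$.

A \emph{$D$-program} is a program whose parameter is in $D$. A \emph{term} is a tuple
$(q,\pi_{1},\dots,\pi_{n})$, where $q\in D$ and the $\pi_{i}$ are $D$-programs. Its
\emph{value} at $\sigma$, in a world $X$ containing the points $h_{i}$, is the real $z_{n}$
given by
\[
z_{0}=q,\qquad z_{i}=(\pi_{i})^{X}_{\delta_{i}}(z_{i-1}\oplus h_{i}).
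\]
Terms are indexed by a semi-computable set of numbers. The \emph{$\sigma$-diagram}
$d_{\sigma}(X)$ is the real that lists the values of all terms, and $D_{\sigma}(X)$ is the
set of these values. For the empty support, this set is $D$. Composing and joining programs
gives the following facts.
\begin{itemize}
\item[(D1)] The $\sigma$-diagram determines the points $h_{i}$ and the diagrams of the
initial segments of $\sigma$. It does not change when $X$ is extended.
\item[(D2)] $D_{\sigma}(X)$ includes $D$. It is closed under joins, and under
$\pi^{X}_{\delta}$ for $D$-programs $\pi$ and $\delta\leq\ell(\sigma)$. Hence a world with
the same $\sigma$-diagram agrees with $O^{X}$ on the members of $D_{\sigma}(X)$ of tag below
$\ell(\sigma)$.
\item[(D3)] A set of terms whose index set is in $D$ can be merged into a single term, whose
value lists their values.
\end{itemize}
When we deal with conditions, the ordinals of a support are fixed and its points are
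specified by positions. Having the same diagram is then a $\Sigma$-relation between finite
chains.

\begin{lemma}\label{low}
Let $Z$ be generic, let $z\in D_{\sigma}(Z)$, and let $\delta\leq\ell(\sigma)$. The
$1$-section of $O^{Z}_{\delta},\exists^{2},z$ is included in $D_{\sigma}(Z)$. Hence these
computations run identically in every world with the same $\sigma$-diagram.
\end{lemma}
\begin{proof}
Let $y=\lambda n.\{e\}(O^{Z}_{\delta},\exists^{2},z,n)$ be total. This totality is a
$\Pi^{1}_{1}$ statement about an initial segment of $\vec Z$. It therefore holds throughout
a condition that $\vec Z$ meets and, by Lemma \ref{refl}, throughout a $\Sigma^{1}_{1}(q)$
superset with $q\in D$. By (F1), the ranks involved are bounded by a well-ordering
$\rho\in D$. Run the algorithm $e$ with clock $\rho$, and output $0$ if the clock runs out.
By (F3), this is a $D$-program, and it maps $z$ to $y$. Now apply (D2).
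\end{proof}

The next lemma is our version of the separation argument in \cite[\S3.2]{NSopen}.

\begin{lemma}[Interpolation]\label{interp}
Let $R$ be a $\Sigma$-set of pairs $(\vec Y,v)$, where $\vec Y$ is a chain of a fixed finite
length and $v$ is a real. Suppose that $v=v'$ whenever $(\vec Y,v)$ and $(\vec Y',v')$ are
in $R$ and the two chains have the same $\sigma$-diagram. Then there is one term that has
value $v$ in $\vec Y$ for all $(\vec Y,v)\in R$.
\end{lemma}
\begin{proof}
The hypothesis says that for any two members of $R$ with $v\neq v'$, some term takes
different values in the two chains. This is $\Pi^{1}_{1}$ and positive in $\Delta$. By Lemma
\ref{refl} and (D3), there are a single term $t$ and a $\Sigma^{1}_{1}(q)$ set
$R_{0}\supseteq R$, with $q\in D$, such that the value of $t$ determines $v$ on $R_{0}$. Let
$A_{n,m}$ be the set of values of $t$ at members of $R_{0}$ with $v(n)=m$. The map $\Psi$
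from (F2) is a $D$-program, and we compose it with $t$.
\end{proof}

We use standard facts about intermediate models \cite[Chapter 15]{Jech}. Let $\vec Z$ be
generic over $\MM$, let $\sigma$ be a support in $Z$, and put $d=d_{\sigma}(Z)$. Since the
forcing is countable, every real in $\MM[d]$ is $\tau(d)$ for a Borel function $\tau$ coded
in $\MM$. Moreover, $\MM[\vec Z]$ is a generic extension of $\MM[d]$ by a quotient forcing,
whose generics are generic chains with diagram $d$. This gives the following principle.
\begin{itemize}
\item[(H)] Suppose a subset of some set in $\MM[d]$ is defined in $\MM[\vec Z]$ from
$\vec Z$ and parameters in $\MM[d]$. If the definition gives the same subset for all generic
chains with $\sigma$-diagram $d$, then this subset belongs to $\MM[d]$.
\end{itemize}

\begin{lemma}\label{inter}
Every real in $Z\cap\MM[d]$ belongs to $D_{\sigma}(Z)$. In particular, $Z\cap\MM=D$.
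\end{lemma}
\begin{proof}
Some condition $S$ met by $\vec Z$ forces that the real in a given position is
$\tau(d_{\sigma})$. If two members of $S$ had the same diagram and different reals in this
position, then Lemma \ref{GH}(c) would give two generic chains contradicting this. So Lemma
\ref{interp} applies.
\end{proof}

\subsection{Consequences of the induction hypothesis}\label{IH}
First of all, configurations of lower level can be added to any world.

\begin{lemma}[Lifting]\label{lift}
Let $X$ be a world, $z\in X$, and $\delta<\gamma$. Let $Q$ be a $\Sigma^{1}_{1}(z)$ set
containing some $\delta$-world over the ground $(O^{X}_{\delta},z)$. Then some world extends
both $X$ and a $\delta$-world in $Q$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{AT} at level $\delta$ to the ground $(O^{X}_{\delta},z)$, with $W=X$.
Then take a large enough $\gamma$-world inside the resulting oracle.
\end{proof}

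\begin{lemma}\label{pers}
Let $X$ be a world, and let $c,c'\in X$ be codes of tag at most $\delta\leq\gamma$. Suppose
they denote the same functional in every world extending $X$. Then they denote the same
functional in every correct oracle that agrees with $O^{X}$ below tag $\delta$. If $X$ is
generic, the hypothesis follows from $F^{X}_{c}=F^{X}_{c'}$.
\end{lemma}
\begin{proof}
Suppose the functionals differ at a point $h$ in such an oracle. Take a $\delta$-world inside
it that contains $h$ and the reals of $X$. If $\delta=\gamma$, this contradicts the
hypothesis. If $\delta<\gamma$, apply Lemma \ref{lift} with $z=c\oplus c'$ to the set of
$\delta$-worlds in which $c$ and $c'$ differ at some point. The last claim follows from
Lemma \ref{GH}(b).
\end{proof}

Secondly, let $Z$ be a generic world. A \emph{$Z$-function} is a function $F^{Z}_{c}$, where
$c\in Z$ is a code of tag below $\gamma$. Its \emph{value} is $O^{Z}(c)$, which is well
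defined by (W3). It is \emph{old} if $c$ can be chosen in $D$, and \emph{new} otherwise.

\begin{lemma}\label{desc}
If $c\in Z$ is a code of tag $\delta<\gamma$ and $F^{Z}_{c}$ is old, then
$F^{Z}_{c}=F^{Z}_{\Phi}$ for a code $\Phi\in D$ of tag $\delta$.
\end{lemma}
\begin{proof}
Choose $\Phi\in D$ with $F^{Z}_{\Phi}=F^{Z}_{c}$ and with least possible tag
$\varepsilon<\gamma$. Since tags can be raised, it suffices to refute $\varepsilon>\delta$.
By Lemma \ref{GH}(b), $\vec Z$ meets a condition $S_{0}$ in whose members the position of $c$
holds a code of tag $\delta$ that denotes the same functional as $\Phi$ in every extension.

Consider the worlds $Y$ extending a member of $S_{0}$, with the code $c_{1}$ in this
position, such that $F^{Y}_{c_{1}}\neq F^{Y}_{\Psi}$ for all codes $\Psi\in D$ of tag below
$\varepsilon$. Their $\varepsilon$-reducts form a $\Sigma$-set, which contains the reduct of
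$Z$. Apply Theorem \ref{AT} at level $\varepsilon$ to this set, with the same ground and with
$W=Z$. The resulting oracle $O$ extends the reduct of one such $Y$, and
$F^{O}_{c_{1}}=F^{O}_{\Phi}$ by Lemma \ref{pers}. Since $\tg(c_{1})<\varepsilon$, clause (L)
gives $\Psi\in D$ of tag below $\varepsilon$ with $F^{O}_{\Psi}=F^{O}_{c_{1}}$. This
contradicts the choice of $Y$.
\end{proof}

Thirdly, generic worlds with the same diagram contain the same kinds of points.

\begin{lemma}[Homogeneity]\label{hom}
Let $\vec Z,\vec Z'$ be generic over $\MM$ with the same $\sigma$-diagram, and let
$\delta<\ell(\sigma)$. Let $S'$ be a condition met by $\vec Z'$ that is long enough to
include positions for the points of $\sigma$ and for a point $h'\in Z'$. Then there are a
point $h\in Z$ and a generic $\vec Z''$ meeting $S'$, with the points of $\sigma$ and $h$ in
these positions, such that $Z$ and $Z''$ have the same $\sigma(h,\delta)$-diagram.
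\end{lemma}
\begin{proof}
Fix positions for $\sigma$ in $\vec Z$. Apply Lemma \ref{GH}(b) to the property that a world
has a point $h$ whose $\sigma(h,\delta)$-diagram equals the diagram, read from the specified
positions, of some member of $S'$. In the first alternative, Lemma \ref{GH}(c) gives
$\vec Z''$.

In the second alternative, $\vec Z$ meets a condition $S$ such that no world extending a
member of $S$ has such a point. By Lemma \ref{refl} and (D3), a single term $t$ witnesses
all these inequalities of diagrams. By Lemma \ref{refl} again, there is a
$\Sigma^{1}_{1}(q)$ set $A$, with $q\in D$, which contains the value of $t$ in every member
of $S'$, and contains no value of $t$ at $\sigma(h,\delta)$ in a world extending a member of
$S$.

Write $t$ as a term $t_{0}$ for $\sigma$ followed by a $D$-program $\pi$. We may assume that
$q$ computes the parameter of $\pi$. Let $z$ be the common value of $t_{0}$ in $Z$ and $Z'$,
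so that $\pi^{Z'}_{\delta}(z\oplus h')\in A$. Let $X$ be the last world of the initial segment
of $\vec Z$ that lies in $S$. By Lemma \ref{low}, the $\delta$-reduct of $Z'$ is over the
ground $(O^{X}_{\delta},z\oplus q)$. By Lemma \ref{lift}, some world $Y$ extending $X$ has a
point $h$ with $\pi^{Y}_{\delta}(z\oplus h)\in A$. This contradicts the choice of $A$.
\end{proof}

\subsection{The amalgam and its locality}\label{loc}
Let $W$ be as in Theorem \ref{AT}. In this subsection, all models contain $W$. Given a
generic world $Z$, we define a Pincherle realiser $M_{Z}$ by the first applicable clause
below.
\begin{enumerate}
\item If the restriction of $F$ to $Z$ is a new $Z$-function, then $M_{Z}(F)$ is its value.
\item If the restriction of $F$ to $W$ is $F^{W}_{c}$ for a code $c\in W$ of tag below
$\beta$, then $M_{Z}(F)=O^{W}(c)$.
\item Otherwise, $M_{Z}(F)=B(F)$.
\end{enumerate}
We now define a total oracle $O[Z]$. On non-codes it agrees with $O^{Z}$ and $O^{W}$ where
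these are defined, and it is zero elsewhere. This is consistent, because $Z\cap W=D$ by
Lemma \ref{inter}. On codes we put
\[
O[Z](c)=M_{Z}\big(F^{O[Z]}_{c}\big),
\]
by recursion on the tag. The oracle $O[Z]$ is correct, and it depends on the chain $\vec Z$
only through its union. We do not yet know that it extends $W$ and $Z$. So we must
distinguish $F^{O[Z]}_{c}$, which is defined on all of $\Ca$, from $F^{Z}_{c}$.

The next lemma allows us to apply the forcing theorem to statements about $O[Z]$.

\begin{lemma}\label{abs}
In every model $\NN$ containing $Z$, the restriction of $O[Z]$ to $\NN$ is definable from
$Z,W,\Delta$, by a formula independent of $\NN$. The same holds for the sequences
$(K_{\xi})$ that Definition \ref{blind} associates with $F^{O[Z]}_{x}$, for codes $x\in\NN$.
\end{lemma}
\begin{proof}
Work in $\NN$. By recursion on $\delta$, and simultaneously for all $k$, we define names for
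the forcing that adds Cohen reals $u_{0},\dots,u_{k-1}$. The $k$-th name is to denote, for
every generic, the restriction of $O[Z]$ to the reals of tag below $\delta$ in
$\NN_{k}=\NN[u_{0},\dots,u_{k-1}]$.

Limit stages and non-codes are immediate. Let $x\in\NN_{k}$ be a code of tag $\delta$. Using
the $k$-th name, $\NN_{k}$ evaluates $F^{O[Z]}_{x}$ on $Z$ and $W$, which settles clauses (1)
and (2). The Cohen reals over $\NN_{k}$ form a comeagre set. Hence a string $s$ is typical in
a closed set $K$ coded in $\NN_{k}$ if and only if some Cohen condition forces that
$r_{K}(u_{k})$ yields $s$, where $F_{x}$ is evaluated using the $(k+1)$-st name. So the
construction in Definition \ref{blind} can be carried out in $\NN_{k}$. The case $k=0$ gives
the lemma.
\end{proof}

We come to the central lemma, which plays the role of the induction on computations in
\cite[\S3.5.2]{NSopen}.

\begin{lemma}[Locality]\label{local}
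Let $\vec Z$ be generic over a model $\MM$, let $\sigma$ be a support in $Z$, and put
$d=d_{\sigma}(Z)$. Let $x\in\MM[d]$ be a real of tag $\delta<\ell(\sigma)$.
\begin{itemize}
\item[(a)] Suppose $x$ is a code, $c\in Z$ is a code of tag at most $\gamma$, and
$F^{O[Z]}_{x}$ agrees with $F^{Z}_{c}$ on $Z$. Then $F^{Z}_{c}=F^{Z}_{\Phi}$ for a code
$\Phi\in D_{\sigma}(Z)$ of tag $\delta$.
\item[(b)] If $\vec Z'$ is generic over $\MM$ with $\sigma$-diagram $d$, then
$O[Z'](x)=O[Z](x)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $\delta$, for all models, generic chains, and supports at once. The
induction hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] Let $Y,Y'$ be generic over a model $\NN$, with the same diagram $d'$ for a
support of level at least $\delta$. Then $F^{O[Y]}_{y}(h)=F^{O[Y']}_{y}(h)$ for all codes $y$
of tag $\delta$ and all points $h$ in $\NN[d']$.
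\end{itemize}
Indeed, by (b) for smaller tags, the two oracles have the same restriction to the reals of
tag below $\delta$ in $\NN[d']$. By Lemma \ref{abs} and (H), this restriction belongs to
$\NN[d']$. So both computations take place inside $\NN[d']$, and they coincide.

\smallskip

First of all, we prove (a). Write $x=\tau(d)$. Choose a condition $S$ met by $\vec Z$ that
forces the hypothesis of (a) for $\tau(d_{\sigma})$ and the position of $c$, and in whose
members this position always holds a code of tag at most $\gamma$. Let $S^{+}$ consist of
the members of $S$ followed by one more world, whose first real is a point $h$.

We claim that on $S^{+}$, the number $F_{c}(h)$ is determined by the
$\sigma(h,\delta)$-diagram. If not, Lemma \ref{GH}(c) gives generic $\vec Y,\vec Y'$ meeting
$S^{+}$, with the same $\sigma(h,\delta)$-diagram $d'$ and different values of $F_{c}(h)$.
By (D1), they have the same point $h$ and the same real $y=\tau(d_{\sigma})$, and both lie
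in $\MM[d']$. By the choice of $S$, the two values are $F^{O[Y]}_{y}(h)$ and
$F^{O[Y']}_{y}(h)$. This contradicts $(*)$.

By Lemma \ref{interp}, there are a term $t_{0}$ for $\sigma$ and a $D$-program $\pi$ such that
$F_{c}(h)=\pi_{\delta}(z\oplus h)(0)$ throughout $S^{+}$, where $z$ is the value of $t_{0}$.
We may take $Z$ itself as the additional world, enumerated with any of its points first.
Incorporating $z$ into the parameter of $\pi$ then gives the required code $\Phi$.

\smallskip

Secondly, we prove (b) when $x$ is not a code. If $x$ belongs to $Z$ or $Z'$, then
$x\in D_{\sigma}(Z)=D_{\sigma}(Z')$ by Lemma \ref{inter}, and (D2) applies. Otherwise both
values are determined by $W$.

\smallskip

Thirdly, let $x$ be a code, and put $F=F^{O[Z]}_{x}$ and $F'=F^{O[Z']}_{x}$. We compare the
three clauses defining $M_{Z}(F)$ and $M_{Z'}(F')$.

\emph{Clause} (1). Suppose the restriction of $F$ to $Z$ is a $Z$-function. By (a), it is
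$F^{Z}_{\Phi}$ for some $\Phi\in D_{\sigma}(Z)$ of tag $\delta$, and
$O^{Z}(\Phi)=O^{Z'}(\Phi)$ by (D2). We claim that $F'$ agrees with $F^{Z'}_{\Phi}$ on $Z'$.
Suppose they differ at $h'$. Let $S'$ be a condition met by $\vec Z'$ that forces this, where
$x$ is named by $\tau$ and $\Phi$ by a term. With $h$ and $\vec Z''$ as in Lemma \ref{hom},
we get
\[
F(h)=F^{O[Z'']}_{x}(h)\neq F^{Z''}_{\Phi}(h)=F^{Z}_{\Phi}(h),
\]
by $(*)$, the choice of $S'$, and Lemma \ref{low} respectively. This is a contradiction.

If $F^{Z}_{\Phi}$ is old, then it equals $F^{Z}_{\Psi}$ for some $\Psi\in D$ of tag $\delta$,
by Lemma \ref{desc}. By Lemmas \ref{hom} and \ref{low}, a point of $Z'$ at which $\Phi$ and
$\Psi$ differ would again yield such a point in $Z$. So $F^{Z'}_{\Phi}$ is old too. By
symmetry, clause (1) applies to both $F$ and $F'$ or to neither, and it gives the same value.

\emph{Clause} (2). The points of $W$ lie in $\MM$, so $F$ and $F'$ agree on them by $(*)$.

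\emph{Clause} (3). We show by induction on $\xi$ that the set $K_{\xi}$ from Definition
\ref{blind} is the same for all generic chains with diagram $d$, and so are the strings
typical in it. Limit stages for the sets are immediate. If $K=K_{\xi}$ is non-empty and the
same for all these chains, then it is coded in $\MM[d]$, by Lemma \ref{abs} and (H). Let $u$
be a Cohen real over both $\MM[\vec Z]$ and $\MM[\vec Z']$. By the product lemma, $\vec Z$ and
$\vec Z'$ are generic over $\MM[u]$. Since $r_{K}(u)\in\MM[u][d]$, we get
$F(r_{K}(u))=F'(r_{K}(u))$ from $(*)$. The set of such $u$ is comeagre, so $F$ and $F'$ have
the same typical strings in $K$. Hence $B(F)=B(F')$.
\end{proof}

\subsection{Proof of the amalgamation theorem}\label{finish}
\begin{proof}[Proof of Theorem \ref{AT}]
View $S$ as a condition of length one. Let $\vec Z$ meet $S$ and be generic over a model
$\MM$ containing $W$, and put $O=O[Z]$. Call a code $x\in W$ \emph{bad} if the restriction of
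$F^{O}_{x}$ to $Z$ is a new $Z$-function.

\smallskip

\emph{Step 1: no code of tag below $\gamma$ is bad.} This is Lemma \ref{local}(a) for the
empty support.

\smallskip

\emph{Step 2: if no code of tag below $\beta$ is bad, then $O$ extends $W$ and $Z$.} This
holds for non-codes by definition. For codes we use induction on the tag $\delta$.

Let $x\in W$ be a code of tag $\delta<\beta$. By the induction hypothesis, $F^{O}_{x}$ extends
$F^{W}_{x}$. Since $x$ is not bad, clause (2) gives $O(x)=O^{W}(x)$.

Let $c\in Z$ be a code of tag $\delta<\gamma$. Again $F^{O}_{c}$ extends $F^{Z}_{c}$. If this
$Z$-function is new, clause (1) gives $O(c)=O^{Z}(c)$. If it is old, Lemma \ref{desc} gives
$\Phi\in D$ of tag $\delta$ with $F^{Z}_{\Phi}=F^{Z}_{c}$. Then $F^{O}_{\Phi}=F^{O}_{c}$ by
Lemma \ref{pers}. Since $\Phi\in W$, we obtain
\[
O(c)=O(\Phi)=O^{W}(\Phi)=O^{Z}(\Phi)=O^{Z}(c).
\]

\emph{Step 3: no code in $W$ is bad.} Suppose the restriction of $F^{O}_{x}$ to $Z$ is the new
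$Z$-function $F^{Z}_{c}$. Let $S_{1}$ be a condition met by $\vec Z$ that forces this, and in
whose members the position of $c$ always holds a code of tag below $\gamma$. Let $\vec Z_{1}$
meet $S_{1}$ and be generic over $\MM[\vec Z]$, with the code $c_{1}$ in that position. Then
$F^{Z_{1}}_{c_{1}}$ is new.

Apply Steps 1 and 2 with $Z$ in place of $W$, with $Z_{1}$ in place of $Z$, and with
$\beta=\gamma$. We get a correct oracle extending $Z$ and $Z_{1}$ in which $c$ is not bad, so
that $c$ and $c_{1}$ denote different functionals. Hence there is a triple
$(\vec Y_{0},\vec Y_{1},Y)$, with $\vec Y_{0},\vec Y_{1}\in S_{1}$, such that the world $Y$
extends both chains and their two codes denote different functionals in $Y$. These triples
form a $\Sigma$-set.

By Lemma \ref{GH}(d), there are two chains, generic over $\MM$ and meeting $S_{1}$, that have
the same union $Z^{*}$ and whose two codes denote different $Z^{*}$-functions. But $S_{1}$
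forces both of these to be the restriction of $F^{O[Z^{*}]}_{x}$ to $Z^{*}$. This is a
contradiction.

\smallskip

\emph{Step 4: conclusion.} By Steps 2 and 3, $O$ extends $W$ and $Z$. Let $x$ and $c$ be as in
(L), so that $F^{O}_{x}$ extends $F^{Z}_{c}$. Then $F^{Z}_{c}=F^{Z}_{\Phi}$ for a code
$\Phi\in D$ of tag below $\gamma$. This follows from Lemma \ref{local}(a) if
$\tg(x)<\gamma$, and from Step 3 if $\tg(c)<\gamma$. By Lemma \ref{pers}, the equality
persists in every correct oracle extending $Z$.
\end{proof}

\section{A Pincherle realiser that finds no centres}\label{mainsec}
\subsection{Introduction}
We now prove Theorem \ref{main}. In Section \ref{good}, we use the amalgamation theorem to
build a suitable $\alpha$-world for each recursive $\alpha$. In Section \ref{kl}, we remove
the bound $\alpha$ and return to Kleene computations.

\subsection{A world with an injection on its $1$-section}\label{good}
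\begin{thm}\label{goodworld}
For every recursive limit ordinal $\alpha$, there is an $\alpha$-world $X$ such that
$z\mapsto O^{X}(\langle 0,0,z\rangle)$ is injective on the $1$-section of $O^{X}_{\alpha}$
and $\exists^{2}$.
\end{thm}
\begin{proof}
First of all, we decide the values on the $1$-section. We define an oracle $P$ by transfinite
recursion, one value at a time. Call a real \emph{available} if it is computable in
$\exists^{2}$ and the part of $P$ defined so far, where queries outside the domain diverge.
As long as some available real is outside the domain, choose such a real $x$ with least tag
$\delta$, and let $e$ be an index that computes it.
\begin{itemize}
\item If $x$ is not a code, put $P(x)=e$.
\item If $x$ is a code, let $P(x)$ be the least $n$ such that, in some $\delta$-world over the
ground $(P_{\delta},x)$, the number $n$ bounds $F_{x}$. If there is no such $n$, put
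$P(x)=0$.
\end{itemize}
In the second case, all available reals of tag below $\delta$ are already in the domain. So
the computations from $P_{\delta},\exists^{2},x$ will not change later.

Each index computes at most one real, so the recursion stops at a countable stage, and $P$ is
injective on the non-codes in its domain. Extend $P$ by zero and consider the ground $(P,0)$.
Its $1$-section $D$ is the domain just constructed. It now suffices to find an $\alpha$-world
over this ground.

\smallskip

Secondly, we build $\delta$-worlds $W_{\delta}$ over $(P,0)$ for $\delta\leq\alpha$, each
extending the earlier ones. Let $W_{0}$ be any $0$-world including $D$. At a limit stage,
apply Lemma \ref{ext} to the union of the earlier worlds, and take a large enough world inside
the resulting oracle. Given $W_{\delta}$, we claim that it extends to a $\delta$-world $W'$
with the following properties.
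\begin{itemize}
\item[(i)] For every code $x\in D$ of tag at most $\delta$, the least bound of $F_{x}$ on $W'$
is $P(x)$.
\item[(ii)] Suppose $x\in D$ is a code of tag $\delta$, $c\in W'$ is a code of tag below
$\delta$, and $F^{W'}_{x}=F^{W'}_{c}$. Then $F^{W'}_{x}=F^{W'}_{\Phi}$ for a code $\Phi\in D$
of tag below $\delta$.
\end{itemize}
We obtain $W'$ as the union of a sequence of $\delta$-worlds, meeting one requirement at each
step. Let $W$ be the current world.

For (i), let $\varepsilon=\tg(x)$. The $\varepsilon$-reduct of every $\delta$-world extending
$W$ is over the ground $(P_{\varepsilon},x)$. In some such extension $F_{x}$ has a bound, by
Lemma \ref{ext} and compactness. So $P(x)$ was defined as a least bound, and no smaller
number can bound $F_{x}$ on $W'$. Apply Theorem \ref{AT} at level $\varepsilon$, for the
ground $(P_{\varepsilon},x)$, to the set of worlds over it in which $P(x)$ bounds $F_{x}$.
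This gives an extension of $W$ in which $P(x)$ bounds $F_{x}$.

For (ii), given $x\in D$ and $c\in W$, apply Theorem \ref{AT} at level $\delta$ to the set of
all $\delta$-worlds over $(P,0)$. Take the next world inside $O$, extending $W$ and $Z$. If
$F^{O}_{x}\neq F^{O}_{c}$, include a point at which they differ. Otherwise, (L) applies to
$c\in W$ and $x\in Z$, and gives a code $\Phi$ as required.

\smallskip

Finally, add to $O^{W'}$ the values of $P$ on the members of $D$ of tag $\delta$. The result
satisfies (W2) by (i). It satisfies (W3) for two codes in $D$, since by (i) their values are
determined by their functionals on $W'$. In the remaining case of (W3), take $x$, $c$, and
$\Phi$ as in (ii). Then $O^{W'}(c)=O^{W'}(\Phi)=P(\Phi)=P(x)$. So Lemma \ref{ext} gives a
correct oracle, and inside it we take a $(\delta+1)$-world $W_{\delta+1}$ extending $W'$.
\end{proof}

\subsection{From worlds to Kleene computations}\label{kl}
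A \emph{structure} is a triple $(E,G,M)$. Here $E$ is a non-empty countable set of reals,
$G:E\to\N$, and $M$ assigns to countably many functions $g:E\cap\Ca\to\N$ a number that
bounds $g$ on $E$. We interpret S1-S9 computations from $M,G,\exists^{2}$ over a structure,
with arguments in $\N$ and $E$. An application of $G$ converges if its argument is total and
belongs to $E$. An application of $M$ converges if its argument is total on $E\cap\Ca$ and
this restriction belongs to the domain of $M$. A \emph{defect} is one of the following.
\begin{itemize}
\item A total function on $\N$ that is computable from members of $E$ but is not in $E$.
\item A total function on $E\cap\Ca$ that is computable from members of $E$ but is not in the
domain of $M$.
\item Two distinct members of $E$ with the same value under $G$, both computable without real
arguments.
\end{itemize}

\begin{lemma}\label{nodefect}
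Some structure has no defect.
\end{lemma}
\begin{proof}
The enumerated structures form an arithmetical set. Computations over a structure are
generated by a positive arithmetical induction, and the existence of a defect is positive in
the computation relation. Suppose every structure has a defect. By (F1), there is a recursive
limit ordinal $\alpha$ such that every structure has a defect involving only computations of
rank below some $\xi<\alpha$.

Let $X$ be the $\alpha$-world from Theorem \ref{goodworld}. Define a structure on its reals by
$G(z)=O^{X}(\langle 0,0,z\rangle)$ and $M(F^{X}_{c})=O^{X}(c)$ for codes $c\in X$. This is
legitimate by (W2) and (W3).

By effective transfinite recursion on $\xi<\alpha$, we define programs $\pi_{\xi}$ without
real parameters, which query only reals of tag at most $\xi$. They take an index and a list of
arguments as input. With oracle $O^{X}$, the program $\pi_{\xi}$ is to return the right value
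for every computation over the structure of rank at most $\xi$.

Let $\pi_{<\xi}$ return the eventual value of $\pi_{\eta}$ as $\eta$ increases below $\xi$, and
$0$ if there is none. This uses $\exists^{2}$, and it is right for computations of rank below
$\xi$. The program $\pi_{\xi}$ performs one step of S1-S9, using $\pi_{<\xi}$ for the immediate
subcomputations. To apply $G$ to $z$, it queries $\langle 0,0,z\rangle$. To apply $M$ to
$\lambda h.\{e\}(h,\vec z)$, it queries the code of tag $\xi$ for
$\lambda h.\pi_{<\xi}(e,h,\vec z)$. By induction on $\xi$, these algorithms are total for every
oracle and return the required values.

Now consider functions whose values are computed with ranks below some $\xi<\alpha$. Such a
function on $\N$ belongs to $X$ by (W1). Such a function on the points of $X$ is of the form
$F^{X}_{c}$. Such a real, if computed without real arguments, lies in the $1$-section of
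$O^{X}_{\alpha}$ and $\exists^{2}$, where $G$ is injective. So there is no defect of rank below
$\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(E,G_{0},M_{0})$ be a structure without defects. Let $G$ extend $G_{0}$ by zero. Put
$M(F)=M_{0}(F\res(E\cap\Ca))$ when this is defined, and $M(F)=B(F)$ otherwise. Then $M$ is a
Pincherle realiser.

We claim that every convergent computation from $M,G,\exists^{2}$ with arguments in $\N$ and $E$
converges over the structure, with the same value. This follows by induction on the computation,
where only the applications of $G$ and $M$ need comment. By the induction hypothesis, the
argument of $G$ is computable over the structure, so it belongs to $E$. Likewise, the restriction
of the argument of $M$ to $E\cap\Ca$ is computable over the structure, so it belongs to the domain
of $M_{0}$. In both cases the values agree.

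Hence every real computable in $M,G,\exists^{2}$ belongs to $E$ and is computable over the
structure without real arguments. Since there is no defect, $G$ is injective on these reals.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Take $M$ and $G$ from Theorem \ref{main}. If a realiser is computable in $M+\exists^{2}$, then the
points it returns on input $G$ or $G+2$ lie in the $1$-section of $M,G,\exists^{2}$. No two of
these points have the same value under $G$, which rules out $\NIN$-realisers. For the input $G+2$,
their cylinders have total measure at most $\sum_{n}2^{-n-2}=\frac12$. This rules out Vitali
realisers and special fan functionals.
\end{proof}

\begin{rem}
By Theorem \ref{weak}, there is also a weak realiser that, together with $\exists^{2}$, computes
none of the functionals in Corollary \ref{maincor}. By \cite[Lemma 6.9]{Nor}, the combination
$M+\exists^{2}$ does not compute $\Sus$. Our proof does not extend to $\Sus$ because it needs the
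worlds to form a $\Sigma^{1}_{1}$ class, and being correct about well-foundedness is not a
$\Sigma^{1}_{1}$ condition.
\end{rem}

\section{Some open problems related to Pincherle realisers}
First of all, our $G$ is injective on a $1$-section, but not on a superset that is given as part
of the input. The proof therefore does not apply to the Cantor realisers of \cite{NSopen}, which
receive a set of reals together with an injection into $\N$ and return a real outside the set.

\begin{problem}
Does every Pincherle realiser, together with $\exists^{2}$, compute a Cantor realiser?
\end{problem}

Secondly, the Suslin functional closes the gap between bounds and centres, while $\exists^{2}$
does not.

\begin{problem}
Let $F$ be of type two. Suppose that every Pincherle realiser computes a special fan functional
when combined with $F+\exists^{2}$. Must $F+\exists^{2}$ compute $\Sus$?
\end{problem}

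\begin{thebibliography}{99}

\bibitem{Bor} E.~Borel, \emph{Sur quelques points de la th\'eorie des fonctions}, Ann. Sci.
\'Ecole Norm. Sup. (3) \textbf{12} (1895), 9--55.

\bibitem{GKT} R.~O. Gandy, G.~Kreisel, and W.~W. Tait, \emph{Set existence}, Bull. Acad. Polon.
Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{8} (1960), 577--582.

\bibitem{HKL} L.~A. Harrington, A.~S. Kechris, and A.~Louveau, \emph{A Glimm--Effros dichotomy
for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KM} A.~S. Kechris and Y.~N. Moschovakis, \emph{Recursion in higher types}, Handbook of
Mathematical Logic, North-Holland, 1977, 681--737.

\bibitem{Kle} S.~C. Kleene, \emph{Recursive functionals and quantifiers of finite types I}, Trans.
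Amer. Math. Soc. \textbf{91} (1959), 1--52.

\bibitem{LN} J.~Longley and D.~Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{Lou} A.~Louveau, \emph{A separation theorem for $\Sigma^{1}_{1}$ sets}, Trans. Amer.
Math. Soc. \textbf{260} (1980), 363--378.

\bibitem{MosI} Y.~N. Moschovakis, \emph{Elementary Induction on Abstract Structures},
North-Holland, 1974.

\bibitem{MosD} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American
Mathematical Society, 2009.

\bibitem{Nor} D.~Normann, \emph{Computability and non-monotone induction}, arXiv:2006.03389.

\bibitem{NSunc} D.~Normann and S.~Sanders, \emph{On the mathematical and foundational significance
of the uncountable}, J. Math. Log. \textbf{19} (2019), arXiv:1711.08939.

\bibitem{NSpin} D.~Normann and S.~Sanders, \emph{Pincherle's theorem in Reverse Mathematics and
computability theory}, Ann. Pure Appl. Logic \textbf{171} (2020), arXiv:1808.09783.

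\bibitem{NSvit} D.~Normann and S.~Sanders, \emph{On the logical and computational properties of
the Vitali covering theorem}, arXiv:1902.02756.

\bibitem{NSR} D.~Normann and S.~Sanders, \emph{On the uncountability of $\mathbb{R}$}, J. Symb.
Log. \textbf{87} (2022), arXiv:2007.07560.

\bibitem{NSopen} D.~Normann and S.~Sanders, \emph{On some computational properties of open sets},
arXiv preprint, January 2024.

\end{thebibliography}
\end{document}
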